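\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{exas}[equation]{Examples}
\newtheorem*{dfn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\ed}{\operatorname{ed}}
\newcommand{\pmed}{\operatorname{pmed}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ov}{\overline}
\newcommand{\ap}{\alpha}
\newcommand{\tw}[2]{{}^{#1}#2}

\begin{document}

\title{On essential dimension at several primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
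\maketitle

\section*{Introduction}

The subject of this paper is essential dimension, that is, the number of
parameters needed to define a torsor under an algebraic group \cite{BR},
\cite{Re1}. We study how this number drops under finite extensions whose degree
is prime to a given composite integer. Our tools are the twisting of
$G$-varieties, Bertini's theorem, and a degree function on subvarieties of a
configuration space.

The base field $k$ has characteristic zero. It is algebraically closed
everywhere except in Sections 1--3, where it may be arbitrary. All fields
contain $k$. We write $G$ for a linear algebraic group over $k$, $G^0$ for its
identity component, and $v_p$ for the $p$-adic valuation.

Let $\ap$ be a $G$-torsor over a field $K$. Its essential dimension $\ed(\ap)$
is the least transcendence degree over $k$ of a subfield of $K$ to which $\ap$
descends. For an integer $m\ge 2$, put
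\[
\ed(\ap;m)=\min\{\ed(\ap_L)\mid L/K \text{ is finite, of degree prime to } m\}.
\]
For a prime $m=p$, this is the essential dimension at $p$ of Reichstein and
Youssin \cite{RY}, and its maximum over all torsors is denoted by $\ed(G;p)$.
Much is known about these numbers, see \cite{Re2}, \cite{Me2}. Clearly
$\ed(\ap;m)\ge\max_{p\mid m}\ed(\ap;p)$, and the problem is whether different
primes can be handled at once at no further cost. An extension that is suitable
for $p$ usually has degree divisible by the other primes, so one cannot take a
compositum.

For finite groups, a problem of this kind was raised by Duncan and Reichstein
\cite{DR1}. They introduced the \emph{poor man's essential dimension}
$\pmed(G)$, the least dimension of an irreducible $G$-variety that is
$p$-versal for every $p$. They proved that $\pmed(G)=\max_p\ed(G;p)$ for
several classes of finite groups, including pseudo-reflection groups. Their
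varieties are made to pass through points fixed by Sylow subgroups. Here we are
concerned with \emph{connected} groups, where this device is not available.
When $G$ has only one torsion prime, there is no conflict between primes. For
groups such as $F_4$, $E_6$, $E_7$ and $E_8$ we know of no earlier result. We
solve the problem for all connected groups, and for every individual torsor
over a finitely generated field.

Section 1 recalls twisted varieties and their indices, and Section 2 collects
two consequences of Bertini's theorem. In Section 3, we prove a Chinese
remainder theorem for torsors. Suppose that, for each of finitely many primes
$p$, an irreducible $e$-parameter family of torsors is given, with $e\ge1$.
Then there is a single irreducible $e$-parameter family which, for each $p$,
agrees with the $p$-th family after base changes of degree prime to $p$.

In Section 4, $G$ is connected and $K\ne k$ is finitely generated over $k$, or
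more generally Hilbertian. We show that
\begin{itemize}
\item[\sf (i)] for every $e$, the degrees of the extensions $L/K$ with
$\ed(\ap_L)\le e$ include all sufficiently large multiples of their greatest
common divisor;
\item[\sf (ii)] $\ed(\ap;m)=\max_{p\mid m}\ed(\ap;p)$ for every $m\ge2$;
\item[\sf (iii)] $\pmed(G)=\max_p\ed(G;p)$. Moreover, there are a family with
this number of parameters and an integer $N_0$, both depending only on $G$,
such that for each $N\ge N_0$ every $G$-torsor over $K$ becomes a member of the
family over some extension of degree $N$.
\end{itemize}

Section 5 deals with arbitrary groups. There (ii) holds with an error of at
most one, and we give a torsor under a group of order $2p^2$ for which this
error occurs. Thus connectedness cannot be omitted in (i) or (ii). We make no
claim about the exact value of $\pmed(G)$ for disconnected $G$.

\section{Twisted varieties and their indices}

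By a variety over a field $F$ we mean a reduced separated $F$-scheme of finite
type. Subvarieties are locally closed. The \emph{index} $\ind X$ of a non-empty
variety $X$ is the greatest common divisor of the degrees of its closed points.

\begin{lem}\label{index}
\begin{itemize}
\item[\sf (i)] If $X$ is smooth and $U\subset X$ is open and dense, then
$\ind U=\ind X$.
\item[\sf (ii)] If there is a morphism $X'\to X$, then $\ind X$ divides
$\ind X'$.
\item[\sf (iii)] If $X'\to X$ is a dominant generically finite morphism of
degree $d$ between smooth irreducible varieties, then $\ind X'$ divides
$d\cdot\ind X$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is \cite[Prop.\,6.8]{GLL}, applied to each component, and (ii) is
obvious. In (iii) we may assume, by (i), that the morphism is finite and
\'etale. The fibre over a closed point $x$ is then a zero-cycle of degree
$d\cdot\deg x$.
\end{proof}

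Let $\ap$ be a $G$-torsor over $F$, with total space $T$, and let $Y$ be an
affine $G$-variety over $k$. The \emph{twist} $\tw{\ap}{Y}=(T\times_k Y)/G$ is
an affine $F$-variety. We use the following standard facts (see e.g.
\cite{DR2}):
\begin{itemize}
\item $\tw{\ap}{Y}$ is an $F$-form of $Y_F$. In particular, it is smooth or
geometrically irreducible whenever $Y$ is;
\item for an $F$-algebra $A$, the $A$-points of $\tw{\ap}{Y}$ are the
$G$-equivariant morphisms $T_A\to Y$;
\item twisting commutes with products and with quotients by finite groups whose
action commutes with $G$. It preserves dense open immersions, finite \'etale
morphisms, and their degrees.
\end{itemize}
If $Y\to B$ is itself a $G$-torsor, then a point of $\tw{\ap}{Y}$ over a field
$L$ is the same thing as a point $b\in B(L)$ together with an isomorphism
$\ap_L\simeq Y_b$. Hence
\begin{equation}\label{member}
\tw{\ap}{Y}(L)\ne\varnothing\quad\Longrightarrow\quad \ed(\ap_L)\le\dim B .
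\end{equation}

Fix an embedding $G\subset GL_n$ such that $Z=GL_n/G$ has positive dimension.
Then $Z$ is smooth and quasi-projective, and $GL_n\to Z$ is a $G$-torsor. By
Hilbert's Theorem 90, every $G$-torsor over a field $F$ is the fibre over some
point $z\in Z(F)$. The fibres over the points $gz$, $g\in GL_n(F)$, are all
isomorphic.

\begin{dfn}
A \emph{family with $e$ parameters} is a $G$-torsor $Y\to B$ such that $B$ is
a smooth affine $k$-variety of dimension $e$ and $Y$ is geometrically
irreducible. Two families $Y$ and $Y'$ are \emph{$p$-commensurable} if there is
a family $Y''$ with $G$-equivariant dominant generically finite morphisms
$Y''\to Y$ and $Y''\to Y'$, both of degree prime to $p$.
\end{dfn}

The total space of a family is smooth and affine. If $G$ is connected, then $Y$
is geometrically irreducible as soon as $B$ is.

\begin{lem}\label{comm}
If $Y$ and $Y'$ are $p$-commensurable, then
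$v_p(\ind\tw{\ap}{Y})=v_p(\ind\tw{\ap}{Y'})$ for every $G$-torsor $\ap$ over
every field.
\end{lem}

\begin{proof}
The morphism $Y''\to Y$ is finite \'etale over a $G$-stable dense open subset.
Hence $\tw{\ap}{Y''}\to\tw{\ap}{Y}$ is dominant and generically finite, of the
same degree. Lemma~\ref{index} gives
$v_p(\ind\tw{\ap}{Y})=v_p(\ind\tw{\ap}{Y''})$. The same applies to $Y'$.
\end{proof}

Following \cite{DR1}, \cite{DR2}, we say that a family $Y$ is
\emph{$p$-versal} if $\ind\tw{\ap}{Y}$ is prime to $p$ for all $\ap$. By
Lemma~\ref{index}(i), this is not affected by shrinking $B$. We define
$\pmed(G)$ as the least number of parameters of a family that is $p$-versal for
all $p$. By \eqref{member}, $\pmed(G)\ge\max_p\ed(G;p)$.

\section{Two consequences of Bertini's theorem}

We use Bertini's theorem in the following form \cite[Thm.\,6.3]{Jo}. Let $X$ be
a geometrically irreducible variety over a field of characteristic zero, and
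let $X\to\mathbb P^r$ be a morphism whose image has dimension at least $2$.
Then the inverse image of a general hyperplane is geometrically irreducible,
and it is smooth if $X$ is. Both lemmas below are of a well-known kind,
cf.~\cite{KA}; we include proofs in the form that we need.

\begin{lem}\label{join}
Let $Q$ be a smooth quasi-projective variety of dimension $>e$ over a field of
characteristic zero, and let $\hat Q\to Q$ be a finite \'etale covering with
$\hat Q$ geometrically irreducible. Let $S_1,\dots,S_s\subset Q$ be irreducible
subvarieties of dimension $e\ge0$. Then there is a smooth affine subvariety
$W\subset Q$ of dimension $e+1$ that contains the generic points of all the
$S_i$ and whose inverse image in $\hat Q$ is geometrically irreducible.
\end{lem}

\begin{proof}
We argue by induction on $\dim Q$. If $\dim Q=e+1$, take an affine open subset
containing the generic points of the $S_i$.

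Suppose $\dim Q\ge e+2$. Embed $Q$ in a projective space, and let $S$ be the
closure of $\bigcup S_i$ there. For large $d$, the forms of degree $d$
vanishing on $S$ generate the ideal sheaf of $S$ and define an immersion of
$Q\setminus S$. Let $H$ be the zero scheme of a general such form. Then
$H\cap(Q\setminus S)$ is smooth, and its inverse image in $\hat Q$ is
geometrically irreducible. Every component of the inverse image of $H\cap Q$
has dimension $\dim Q-1>e$, so none of them lies over $S$. Thus this inverse
image is geometrically irreducible, too.

At the generic point of $S_i$, our forms generate the maximal ideal
$\mathfrak m$ of the local ring of $Q$. A general one is not in
$\mathfrak m^2$, so $H\cap Q$ is smooth at this point. It remains to apply the
induction hypothesis to the smooth locus of $H\cap Q$.
\end{proof}

Recall that a field $K$ of characteristic zero is \emph{Hilbertian} if, for
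every irreducible finite \'etale covering $U'\to U$ of a dense open subset of
an affine space over $K$, the points of $U(K)$ whose fibre is the spectrum of a
field are dense in $U$. Every finitely generated transcendental extension of a
field is Hilbertian \cite[Ch.\,13]{FJ}.

\begin{lem}\label{large}
Let $X$ be a smooth geometrically irreducible affine variety of positive
dimension over a Hilbertian field $K$. Then every sufficiently large multiple
of $\ind X$ is the degree of a closed point of $X$.
\end{lem}

\begin{proof}
Choose finitely many closed points whose degrees have greatest common divisor
$\ind X$. By Lemma~\ref{join}, they lie on a smooth geometrically irreducible
curve $C\subset X$. Let $\ov C$ be its smooth completion, of genus $g$. If
$N\ge2g+1$ is a multiple of $\ind X$, then $\ov C$ has a very ample divisor of
degree $N$, and hence a morphism to $\mathbb P^1_K$ of degree $N$. Infinitely
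many of its fibres over $K$-points are closed points of degree $N$, and almost
all of these lie in $C$.
\end{proof}

\section{A Chinese remainder theorem for families}

Lemma~\ref{join} joins several $e$-dimensional varieties at the price of one
extra dimension. We first show that the extra dimension can be removed when the
properties to be preserved are expressed by degrees of correspondences.

Let $\pi\colon Q'\to Q$ be a finite \'etale covering, and let
$\varphi\colon Q'\to B$ be a morphism to an irreducible variety of dimension
$e$. For an irreducible $e$-dimensional subvariety $S\subset Q$, put
\begin{equation}\label{delta}
\delta(S)=\sum_{S'}\,[k(S'):k(B)],
\end{equation}
where $S'$ runs over the irreducible components of $\pi^{-1}(S)$ that dominate
$B$.

In the rest of this section, $P$ is a non-empty finite set of primes, $m$ is
their product, and $e\ge1$.

\begin{prop}\label{move}
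Let $\hat Q\to Q$ be as in Lemma~\ref{join}, over the field $k$. For each
$p\in P$, let $\pi_p\colon Q_p\to Q$ be an intermediate covering and
$\varphi_p\colon Q_p\to B_p$ a morphism to an irreducible affine variety of
dimension $e$. Let $\delta_p$ be the corresponding function \eqref{delta}.
Suppose that for each $p$ there is an irreducible $e$-dimensional subvariety
$S_p\subset Q$ with $p\nmid\delta_p(S_p)$.

Then there is a smooth affine subvariety $B\subset Q$ of dimension $e$, with
geometrically irreducible inverse image in $\hat Q$, such that
$p\nmid\delta_p(B)$ for all $p\in P$.
\end{prop}

\begin{proof}
1. Apply Lemma~\ref{join} to the $S_p$. We obtain a smooth variety $W$ of
dimension $e+1$ whose inverse image $\hat W\subset\hat Q$ is geometrically
irreducible. Then $W_p=\pi_p^{-1}(W)$ is smooth and irreducible. Let $N_p$ be
the degree of $\pi_p$, and let $\ov B_p$ be a projective closure of $B_p$.
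Sending $w$ to the zero-cycle $\varphi_p(\pi_p^{-1}(w))$ defines a morphism
\[
\sigma_p\colon W\to\Sym^{N_p}\ov B_p .
\]
By Hironaka's theorem, $W$ has a smooth projective compactification $\ov W$ to
which all the $\sigma_p$ extend.

Let $\Gamma_p$ be the closure of the image of $W_p$ in $\ov W\times\ov B_p$. It
lies in the closed set of pairs $(w,b)$ with $b$ in the support of
$\sigma_p(w)$. Hence $\Gamma_p$ is finite over $\ov W$. Let $\ov W_p$ be the
normalisation of $\Gamma_p$ in the field $k(W_p)$. It is also the normalisation
of $\ov W$ in this field, so its part over $W$ is $W_p$. We have thus extended
our morphisms to
\[
\pi_p\colon\ov W_p\to\ov W,\qquad \varphi_p\colon\ov W_p\to\ov B_p,
\]
with $\pi_p$ \emph{finite}.

2. For a divisor $D$ on $\ov W$, define an integer $\Delta_p(D)$ by
\[
(\varphi_p)_*\pi_p^*D=\Delta_p(D)\,[\ov B_p].
\]
It is additive in $D$. It depends only on the linear equivalence class of $D$,
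because proper push-forward preserves rational equivalence and
$\mathrm{CH}_e(\ov B_p)=\mathbb Z\,[\ov B_p]$.

Let $D$ be a prime divisor meeting $W$. Every component of $\pi_p^*D$ has
dimension $e$, and so dominates $D$, since $\pi_p$ is finite. It therefore
meets $W_p$, where $\pi_p$ is \'etale, and has multiplicity one. Consequently,
\begin{equation}\label{agree}
\Delta_p(D)=\delta_p(D\cap W).
\end{equation}

3. Let $\ov S_q$ be the closure of $S_q\cap W$ in $\ov W$, and let $H$ be an
ample divisor on $\ov W$. For large $t$, the divisor
\[
D=\sum_{q\in P}\frac mq\,\ov S_q+tmH
\]
is very ample. By \eqref{agree},
\[
\Delta_p(D)\equiv\frac mp\,\delta_p(S_p)\not\equiv0\pmod p
\qquad\text{for all } p\in P .
\]
Let $\ov B$ be a general member of $|D|$. As $\dim\ov W\ge2$, Bertini's theorem
shows that $\ov B$ is smooth and geometrically irreducible, and that its
inverse image in $\hat W$ is geometrically irreducible. Let $B$ be a dense
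affine open subset of $\ov B\cap W$. By \eqref{agree},
$\delta_p(B)=\Delta_p(D)$, as required.
\end{proof}

To apply this to torsors, we need one irreducible variety that carries
correspondences to all the given families. It will be built from configuration
spaces. Let $C_N\subset\mathbb A^N$ be the set of points with pairwise distinct
coordinates. For an affine variety $Y$, put
\[
R_N(Y)=(C_N\times Y^N)/\mathfrak S_N .
\]
The symmetric group acts freely here, so $R_N(Y)$ is smooth if $Y$ is. A point
of $R_N(Y)$ over a field $F$ is a pair $(f,y)$, where $f\in F[t]$ is a
separable monic polynomial of degree $N$ and $y$ is a point of $Y$ with values
in $F[t]/(f)$. As $F$ is infinite, every \'etale $F$-algebra of degree $N$ has
this form. If $G$ acts on $Y$, then it acts diagonally on $R_N(Y)$, and
$\tw{\ap}{R_N(Y)}=R_N(\tw{\ap}{Y})$.

\begin{thm}\label{crt}
For each $p\in P$, let $Y_p\to B_p$ be a family with $e$ parameters. Then there
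is a family $Y\to B$ with $e$ parameters that is $p$-commensurable with $Y_p$
for every $p\in P$. In particular,
\[
v_p(\ind\tw{\ap}{Y})=v_p(\ind\tw{\ap}{Y_p})
\]
for all $p\in P$ and all $G$-torsors $\ap$ over all fields.
\end{thm}

\begin{proof}
1. \emph{Choice of the degrees.} Let $\ap_p$ be the generic fibre of $Y_p$, a
torsor over $K_p=k(B_p)$. Let $\Omega_p$ be the fixed field of a Sylow
pro-$p$-subgroup of the absolute Galois group of $K_p$. The finite
subextensions of $\Omega_p/K_p$ have degree prime to $p$, while the finite
extensions of $\Omega_p$ have $p$-power degree. So there is an integer $a\ge1$
such that, for any two distinct primes $p,q\in P$, the variety
$(\tw{\ap_p}{Y_q})_{\Omega_p}$ has a closed point of degree dividing $p^a$. Put
\[
N_q=(m/q)^a\qquad(q\in P).
\]
Then $N_q$ is prime to $q$, and it is divisible by $p^a$ for all
$p\in P\setminus\{q\}$.

2. \emph{The variety $Q$.} Set
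\[
\hat X=GL_n\times\prod_{q\in P}\bigl(C_{N_q}\times Y_q^{N_q}\bigr),\qquad
\Sigma=\prod_{q\in P}\mathfrak S_{N_q},\qquad
X=\hat X/\Sigma=GL_n\times\prod_{q\in P}R_{N_q}(Y_q).
\]
The variety $\hat X$ is smooth, affine and geometrically irreducible, and
$G\times\Sigma$ acts freely on it. Let $\Sigma_p\subset\Sigma$ be the
stabiliser of the index $1$ in the factor $\mathfrak S_{N_p}$, and put
$X_p=\hat X/\Sigma_p$. Define
\[
\hat Q=\hat X/G^0,\qquad Q_p=X_p/G,\qquad Q=X/G .
\]
By descent, these quotients exist and are affine over $Z$. Hence they are
quasi-projective. They are also smooth and geometrically irreducible, and
$\dim Q>e$. The natural maps $\hat Q\to Q_p\to Q$ are finite \'etale, and the
second one, $\pi_p$, has degree $N_p$.

Projection to the first copy of $Y_p$ gives a $G$-equivariant morphism
$X_p\to Y_p$, and hence a morphism $\varphi_p\colon Q_p\to B_p$. An equivariant
morphism of torsors is a pull-back, so both squares below are cartesian:
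\begin{equation}\label{squares}
\begin{array}{ccccc}
X&\longleftarrow&X_p&\longrightarrow&Y_p\\
\downarrow&&\downarrow&&\downarrow\\
Q&\stackrel{\pi_p}{\longleftarrow}&Q_p&\stackrel{\varphi_p}{\longrightarrow}&B_p
\end{array}
\end{equation}

3. \emph{The subvarieties $S_p$.} Fix $p\in P$. We construct an
$\Omega_p$-point of $\tw{\ap_p}{X}$ factor by factor.
\begin{itemize}
\item The factor $\tw{\ap_p}{GL_n}$ has a $K_p$-point by Hilbert's Theorem 90.
\item Let $q\ne p$. By Step 1, a product of copies of the residue field of a
suitable closed point of $(\tw{\ap_p}{Y_q})_{\Omega_p}$ is an \'etale
$\Omega_p$-algebra of degree $N_q$. This gives an $\Omega_p$-point of
$R_{N_q}(\tw{\ap_p}{Y_q})$.
\item The inclusion of the generic fibre in $Y_p$ is a $K_p$-point $y$ of
$\tw{\ap_p}{Y_p}$. In $R_{N_p}(\tw{\ap_p}{Y_p})$ we take the polynomial
$(t-1)(t-2)\cdots(t-N_p)$, with the same point $y$ at each root.
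\end{itemize}
The resulting point is defined over a finite subextension $L/K_p$ of
$\Omega_p$. It yields a morphism $x\colon\Spec L\to Q$. Let $S_p$ be the
closure of its image, so that $k(S_p)\subset L$.

By our choice in the $p$-th factor, the fibre of $\pi_p$ over $x$ consists of
$N_p$ copies of $\Spec L$. On each copy, $\varphi_p$ is the natural map
$\Spec L\to\Spec K_p\to B_p$. Hence all components of $\pi_p^{-1}(S_p)$
dominate $B_p$. It follows that $\dim S_p=e$ and that $L/k(S_p)$ is finite.
Computing the degree of this fibre over $K_p$ in two ways, we get
\[
[L:k(S_p)]\cdot\delta_p(S_p)=N_p\cdot[L:K_p].
\]
The right-hand side is prime to $p$. Therefore $p\nmid\delta_p(S_p)$.

4. \emph{Conclusion.} Let $B\subset Q$ be given by Proposition~\ref{move}. Its
inverse image in $\hat X$ is a $G^0$-torsor over a geometrically irreducible
variety, so it is geometrically irreducible. Hence so are the inverse images
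$Y\subset X$ and $Y_p''\subset X_p$ of $B$. Thus $Y\to B$ and
$Y_p''\to\pi_p^{-1}(B)$ are families. By \eqref{squares}, the morphism
$Y_p''\to Y$ has degree $N_p$, and the morphism $Y_p''\to Y_p$ is dominant of
degree $\delta_p(B)$. Both degrees are prime to $p$. The last assertion of the
theorem follows from Lemma~\ref{comm}.
\end{proof}

Over a non-closed field, the theorem is not trivial even for $G=\{1\}$.

\begin{exa}
Let $A\ne k$ be a central division $k$-algebra, with primary components $A_p$
of degrees $d_p>1$. Put $e=\max_p d_p-1$. For $B_p$ take a dense affine open
subset of $SB(A_p)\times\mathbb A^{e+1-d_p}$, where $SB$ denotes the
Severi--Brauer variety. Theorem~\ref{crt} gives a smooth geometrically
irreducible variety $B$ of dimension $e$ such that
$v_p(\ind B_F)=v_p(\ind A_F)$ for all fields $F$ and all $p$ dividing $\deg A$.

For $\deg A=6$, this is a \emph{surface} that has a zero-cycle of degree prime
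to $6$ exactly over the splitting fields of $A$. By contrast, $SB(A)$ has
canonical dimension $3$ \cite{CKM}. So no smooth projective geometrically
irreducible surface has rational points exactly over these fields.
\end{exa}

\section{Applications to connected groups}

From now on, $k$ is algebraically closed. For a $G$-torsor $\ap$ over $K$ and
$e\ge0$, put
\[
D_e(\ap)=\{[L:K]\mid L/K\text{ is finite and }\ed(\ap_L)\le e\},\qquad
n_e(\ap)=\gcd D_e(\ap).
\]
Thus $D_0(\ap)$ is the set of degrees of the splitting fields of $\ap$, and
$n_e(\ap)$ divides $n_0(\ap)$. For a prime $p$,
\begin{equation}\label{prime}
\ed(\ap;p)\le e\quad\Longleftrightarrow\quad p\nmid n_e(\ap).
\end{equation}

We shall use the following observation, valid for any $G$. If
$\ed(\ap_L)\le e$, then there is a $G$-torsor $Y\to B$ such that
\begin{equation}\label{spread}
B\text{ is smooth, affine and irreducible},\qquad \dim B=e,\qquad
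\tw{\ap}{Y}(L)\ne\varnothing .
\end{equation}
Indeed, $\ap_L$ descends to a finitely generated subfield of transcendence
degree $e'\le e$. Spread the descended torsor out over a smooth affine model of
this subfield, and multiply by $\mathbb A^{e-e'}$.

In the rest of this section, $G\ne\{1\}$ is connected. Then the torsor in
\eqref{spread} is a family.

\begin{thm}\label{degrees}
Let $\ap$ be a $G$-torsor over $K$, and let $e\ge0$.
\begin{itemize}
\item[\sf (i)] There is a family $Y$ with $e$ parameters such that
$\ind\tw{\ap}{Y}=n_e(\ap)$.
\item[\sf (ii)] If $K$ is Hilbertian, then $D_e(\ap)$ contains all sufficiently
large multiples of $n_e(\ap)$.
\end{itemize}
\end{thm}

\begin{proof}
(i) The variety $\tw{\ap}{G}$, where $G$ acts on itself by translations, has an
$L$-point if and only if $\ap_L$ is trivial. So for $e=0$ the family
$G\to\Spec k$ will do.

Let $e\ge1$, and let $P$ be a non-empty finite set of primes containing all
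prime divisors of $n_0(\ap)$. For each $p\in P$, choose $L_p/K$ with
$\ed(\ap_{L_p})\le e$ and $v_p([L_p:K])=v_p(n_e(\ap))$. By \eqref{spread},
there is a family $Y_p$ with $e$ parameters such that $\ind\tw{\ap}{Y_p}$
divides $[L_p:K]$. Let $Y\to B$ be the family given by Theorem~\ref{crt}. Then
\[
v_p(\ind\tw{\ap}{Y})\le v_p(n_e(\ap))\qquad(p\in P).
\]
The fibre of $Y$ over a $k$-point of $B$ is isomorphic to $G$. Hence
$\ind\tw{\ap}{Y}$ divides $\ind\tw{\ap}{G}=n_0(\ap)$, and has no prime divisor
outside $P$. Therefore $\ind\tw{\ap}{Y}$ divides $n_e(\ap)$. Conversely, by
\eqref{member}, the degree of every closed point of $\tw{\ap}{Y}$ lies in
$D_e(\ap)$.

(ii) Apply Lemma~\ref{large} to $\tw{\ap}{Y}$, and use \eqref{member} again.
\end{proof}

\begin{cor}\label{composite}
If $K$ is Hilbertian, then $\ed(\ap;m)=\max_{p\mid m}\ed(\ap;p)$ for every
$G$-torsor $\ap$ over $K$ and every $m\ge2$.
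\end{cor}

\begin{proof}
Let $e$ be the right-hand side. By \eqref{prime}, $n_e(\ap)$ is prime to $m$.
It therefore has arbitrarily large multiples that are prime to $m$, and
Theorem~\ref{degrees}(ii) gives $\ed(\ap;m)\le e$. The opposite inequality is
clear.
\end{proof}

Applying Theorem~\ref{degrees} to a generic torsor, we obtain a statement that
is uniform in $\ap$.

\begin{thm}\label{uniform}
Put $e=\max_p\ed(G;p)$. There are a family $Y\to B$ with $e$ parameters and an
integer $N_0$ such that, for every $N\ge N_0$ and every $G$-torsor $\beta$ over
a field $F$, the following holds:
\begin{itemize}
\item[\sf (i)] $\tw{\beta}{Y}$ has a point with values in an \'etale
$F$-algebra of degree $N$;
\item[\sf (ii)] if $F$ is Hilbertian, then this algebra can be taken to be a
field.
\end{itemize}
In particular, $\pmed(G)=\max_p\ed(G;p)$.
\end{thm}

\begin{proof}
Let $\ap$ be the generic fibre of $GL_n\to Z$. The field $k(Z)$ is Hilbertian,
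and $n_e(\ap)=1$ by \eqref{prime}. By Theorem~\ref{degrees}(i) and
Lemma~\ref{large}, there are a family $Y\to B$ with $e$ parameters and an
integer $N_0$ such that $\tw{\ap}{Y}$ has a closed point of every degree
$N\ge N_0$.

Fix such a point and spread it out. We get a dense open subset
$Z^\circ\subset Z$, an irreducible finite \'etale covering $Z'\to Z^\circ$ of
degree $N$, and a morphism $Z'\to B$, such that the torsors $GL_n\to Z$ and
$Y\to B$ have isomorphic pull-backs to $Z'$.

Write $\beta$ as the fibre over a point $z\in Z(F)$. Consider the orbit map
$\omega\colon(GL_n)_F\to Z_F$, $g\mapsto gz$. Put $U=\omega^{-1}(Z^\circ_F)$
and $U'=U\times_{Z_F}Z'_F$. Then $U$ is a dense open subset of an affine space
over $F$, and $U'\to U$ is finite \'etale of degree $N$. For $g\in U(F)$, the
fibre of $U'$ over $g$ is the spectrum of an \'etale algebra of degree $N$.
Over this algebra $\beta$ is pulled back from $B$. This proves (i).

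Since $G$ is connected, $\omega$ is smooth and surjective, with geometrically
irreducible fibres. Since $k$ is algebraically closed, $Z'_F$ is irreducible.
Hence $U'$ is irreducible, and (ii) follows from the definition of a Hilbertian
field.

Finally, (i) for two consecutive values of $N$ gives $\ind\tw{\beta}{Y}=1$. So
$Y$ is $p$-versal for all $p$, and $\pmed(G)\le e$. The opposite inequality was
noted in Section 1.
\end{proof}

\begin{rmk}
Theorem~\ref{uniform} limits the methods that can separate $\ed(G)$ from
$\max_p\ed(G;p)$. Suppose a lower bound for the essential dimension of a torsor
over a Hilbertian field persists under all extensions of some prime degree
$N\ge N_0$. Then this bound is at most $\max_p\ed(G;p)$, even if its proof
involves several torsion primes at once.
\end{rmk}

\begin{exas}
1. One has $\ed(F_4;2)=5$, $\ed(F_4;3)=3$, and $\ed(F_4;p)=0$ for $p\ge5$, see
\cite{Me2}. Hence there is an irreducible five-parameter family of Albert
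algebras with the following property. For each large $N$, for instance one
prime to $6$, every Albert algebra over a Hilbertian field becomes a member of
this family over some extension of degree $N$.

2. For $G=PGL_d$, the number $\ed(G;p)$ depends only on $v_p(d)$. It equals
$0$, $2$ and $p^2+1$ for $v_p(d)=0$, $1$ and $2$, respectively \cite{RY},
\cite{Me1}. Thus $\pmed(PGL_{12})=5$ and $\pmed(PGL_{36})=10$.
\end{exas}

\section{Disconnected groups}

For disconnected $G$, the total space in \eqref{spread} may be reducible, and
then Theorem~\ref{crt} does not apply to it. Lemma~\ref{join} still gives an
estimate. The idea of using Bertini's theorem to put data attached to different
primes on one irreducible $G$-variety comes from \cite{DR1}.

\begin{prop}\label{plusone}
Let $G$ be any linear algebraic group, and let $\ap$ be a $G$-torsor over a
Hilbertian field $K$. Then $D_{e+1}(\ap)$ contains all sufficiently large
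multiples of $n_e(\ap)$. Consequently,
\[
\ed(\ap;m)\le1+\max_{p\mid m}\ed(\ap;p).
\]
\end{prop}

\begin{proof}
By \eqref{spread}, there are finitely many torsors $Y_i\to B_i$, with
$\dim B_i=e$, such that the greatest common divisor of the numbers
$\ind\tw{\ap}{Y_i}$ divides $n_e(\ap)$. By Lemma~\ref{index}(i), we may shrink
the $B_i$ freely. So we may assume that $Y_i$ is pulled back from $GL_n\to Z$
along a morphism $B_i\to Z$. Combining this morphism with an embedding of $B_i$
in $\mathbb A^r$, for large $r$, we regard $B_i$ as a subvariety of
$Q=Z\times\mathbb A^r$.

Apply Lemma~\ref{join} with $\hat Q=(GL_n/G^0)\times\mathbb A^r$. The pull-back
of $GL_n\to Z$ to the resulting variety $W$ is a family $Y$ with $e+1$
parameters. It contains a $G$-stable dense open subset of each $Y_i$, so
$\ind\tw{\ap}{Y}$ divides $n_e(\ap)$. The first assertion now follows from
Lemma~\ref{large} and \eqref{member}. The second follows as in
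Corollary~\ref{composite}.
\end{proof}

This estimate is sharp. Let $p$ be an odd prime, $E$ an elliptic curve over
$k$, and $H\simeq(\mathbb Z/p)^2$ its $p$-torsion subgroup. Let $s$ be an
involution of $H$ with determinant $-1$. The group
$G=H\rtimes\langle s\rangle$ acts faithfully on $X=E\times E$ by
\[
h\cdot(x,y)=(x+h,\,y+s(h)),\qquad s\cdot(x,y)=(y,x).
\]
Let $\ap$ be the $G$-torsor $\Spec k(X)$ over $K=k(X)^G$.

\begin{prop}
For this torsor, $\ed(\ap;2)=\ed(\ap;p)=1$, whereas $\ed(\ap;2p)=2$.
\end{prop}

\begin{proof}
1. The extension $k(X)^H/K$ has degree $2$. Over it, $\ap$ is induced from an
$H$-torsor that is pulled back from $E\to E/H$ by the first projection. The
extension $k(X)^{\langle s\rangle}/K$ has degree $p^2$. Over it, $\ap$ is
induced from a $\mathbb Z/2$-torsor, which depends on one parameter. Every
splitting field of $\ap$ has degree divisible by $2p^2$. Hence
$\ed(\ap;p)=\ed(\ap;2)=1$.

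2. Suppose that $L/K$ has degree $d$ prime to $2p$, and that $\ed(\ap_L)\le1$.
Then $k(X)\otimes_KL$ is a field, and it contains a $G$-stable subfield of
transcendence degree one on which $G$ acts faithfully. Passing to smooth
projective models, we obtain an irreducible $G$-surface $X'$, an irreducible
curve $C$ with a faithful $G$-action, and dominant equivariant morphisms
\[
\pi\colon X'\to X,\qquad\varphi\colon X'\to C,\qquad\deg\pi=d .
\]

3. Recall the usual obstruction to linearising a line bundle. Let $D$ be a
divisor with $H$-invariant class on a smooth projective irreducible
$G$-variety. Choose rational functions $f_h$ with $\dv f_h=hD-D$. Then
\[
(g,h)\longmapsto f_g\cdot g(f_h)/f_{gh}
\]
is a $2$-cocycle with values in $k^*$. Its class $c(D)$ lies in
$H^2(H,k^*)\simeq\operatorname{Hom}(\wedge^2H,k^*)\simeq\mathbb Z/p$, which we
write additively. It is additive in $D$, depends only on the linear equivalence
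class of $D$, and is preserved by $\varphi^*$. Taking norms of the $f_h$ shows
that $c(\pi_*D)=d\cdot c(D)$ for divisors on $X'$. Since $\det s=-1$, we also
have $c(sD)=-c(D)$.

4. Take $u\ne0$ in $H^2(H,k^*)$. By Tsen's theorem, $H^2(H,k(C)^*)=0$. So a
cocycle representing $u$ is the coboundary of a cochain $(f_h)$ with values in
$k(C)^*$. Then $(\dv f_h)$ is a $1$-cocycle in the group of divisors on $C$.
This group is a permutation module, so its first cohomology vanishes. Hence
there is a divisor $D$ on $C$ with $c(D)=u$.

The divisor $D-sD$ has degree zero. Therefore $D'=\pi_*\varphi^*(D-sD)$ is
algebraically equivalent to zero on $X$, and $c(D')=2du\ne0$. But $H$ acts on
the abelian surface $X$ by translations, so it acts trivially on $\Pic^0(X)$.
Thus $c$ restricts to a homomorphism from the divisible group $\Pic^0(X)$ to
$\mathbb Z/p$, which must be zero. This contradiction shows that
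$\ed(\ap;2p)\ge2$. Equality holds because $K$ has transcendence degree two.
\end{proof}

In this example $n_1(\ap)=1$, while $D_1(\ap)$ contains no integer prime to
$2p$. So both Theorem~\ref{degrees} and Corollary~\ref{composite} fail without
the assumption that $G$ is connected.

\end{document}
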